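\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\title[The independence number of Crump--Mode--Jagers trees]
{A simple proof of the strong law for the independence number of Crump--Mode--Jagers trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\cT{\mathcal T}
\newcommand\hmu{\widehat\mu}
\newcommand\dd{\,\mathrm d}
\newcommand\ddx{\mathrm d}
\newcommand\asto{\overset{\mathrm{a.s.}}{\longrightarrow}}

\begin{document}

\begin{abstract}
Janson proved a strong law of large numbers for the independence number of
the random trees obtained by stopping a Crump--Mode--Jagers branching process.
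We give a short, self-contained proof under the same assumptions.
The limit theory of Jagers and Nerman, on which the original proof rests, is
replaced by the classical strong law, applied to the individuals in order of
birth, and a variance bound for sums of bounded variables.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Let $I(T)$ be the \emph{independence number} of a tree $T$, the largest
number of pairwise non-adjacent nodes in it. Janson \cite[Theorem 3.1]{Janson}
showed that if $T_n$ is the family tree of a Crump--Mode--Jagers (CMJ)
process, stopped when its total weight reaches $n$, then $I(T_n)/|T_n|$
converges almost surely (a.s.)\ to a constant, which is determined by a
functional equation. This covers, among others, random recursive trees,
preferential attachment trees and $m$-ary search trees; the constants are
evaluated in \cite[Sections 4--8]{Janson}. The purpose of this note is to give
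an elementary proof of the theorem, which is restated as Theorem~\ref{T1}.

Some special cases are older. Meir and Moon \cite{MM} found the mean for random
recursive trees. For these trees and for binary search trees, Dadedzi
\cite{Dadedzi} and Fuchs, Holmgren, Mitsche and Neininger \cite{FHMN} proved
weak laws and central limit theorems.

The proof in \cite{Janson} writes $I(T)$ as the number of nodes with a certain
property, and then quotes the convergence from Holmgren and Janson
\cite[Theorem 5.14]{HJ}. The difficulty lies in the quoted theorem. It belongs
to the theory of Jagers and Nerman \cite{JN,NJ} (see also Aldous
\cite{Aldous}), and rests on Nerman's ratio limit theorem
\cite[Theorem 6.3]{Nerman}. The assumptions include no $x\log x$ condition, so
the population may be of smaller order than its mean. Nerman's approach uses
the key renewal theorem, a decomposition of the population into subpopulations
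along the ``coming generation'', and strong laws for arrays of unbounded random
variables. For the age distribution in Bellman--Harris processes, see Athreya
and Kaplan \cite{AK} and Kuczek \cite{Kuczek}. Iksanov and Meiners \cite{IM}
give streamlined proofs for multi-type processes, but take the single-type
theorems as input.

None of these results is used here. Our proof has two parts.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item
Listed in order of birth, the individuals reproduce in an i.i.d.\ fashion.
The classical strong law therefore shows that almost every \emph{realization}
of the population size satisfies an approximate convolution equation. A
deterministic argument then shows that the ages are asymptotically exponential
(Lemma~\ref{Lage}).
\item
Each node contributes 0 or 1 to $I(T)$, and within one generation the
contributions are conditionally independent. A variance bound, summed over the
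generations, allows us to replace each contribution by a function of the age
of the node (Lemma~\ref{Lchar}).
\end{enumerate}
Thus we never estimate the fluctuations of a subpopulation, and we need no
asymptotics for the mean and no normalizing martingale. The main tools taken
from elsewhere are Kolmogorov's strong law and Helly's selection theorem.

Several ingredients are borrowed. The ordering by birth is used by Nerman
\cite{Nerman} to construct his martingale. Passing to a subsequential limit
that solves a convolution equation is the idea of Feller's proof of the renewal
theorem \cite[Section XI.2]{Feller}; we apply it to sample paths. Variance
calculations for characteristics are standard, see e.g.\ \cite{JN}. Essential
nodes and the derivation of the functional equation are taken from
\cite{Janson}. Everything that we need from these sources is proved below.

\section{Preliminaries}\label{Sprel}

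We write $|T|$ for the number of nodes in $T$. The words increasing and
decreasing are used in the weak sense. The letter $C$ denotes finite constants,
which may change between occurrences and may depend on the realization of the
process.

\subsection{Family trees of branching processes}\label{SSCMJ}

Let $\Xi=\sum_{i=1}^N\delta_{\xi_i}$ be a point process on $[0,\infty)$, where
$N\le\infty$ and $\xi_1\le\xi_2\le\dots$. Put $\mu:=\E\Xi$ and
$\hmu(\lambda):=\int e^{-\lambda s}\mu(\ddx s)$.

The potential individuals are labelled by finite strings $x$ of positive
integers, and the length $|x|$ is the generation of $x$. The labels carry
i.i.d.\ \emph{lives}; the life of $x$ consists of a copy $\Xi_x$ of $\Xi$ and
possibly further random variables. The root is born at time 0. If $x$ is born
at time $\sigma_x$, then its children $x1,x2,\dots$ are born at $\sigma_x$ plus
the successive points of $\Xi_x$. Labels that are never born have
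$\sigma_x=\infty$. The individuals with $\sigma_x\le t$ form a tree $\cT_t$,
and $Z_t:=|\cT_t|$; thus $Z_t=0$ for $t<0$.

A \emph{characteristic} is a random function $\phi:[0,\infty)\to[0,\infty)$
that is right-continuous with left limits and is a measurable function of the
lives. We let $\phi_x$ be the same function of the lives of $x$ and its
descendants, with $x$ in the role of the root, and put
\begin{equation}
Z^\phi_t:=\sum_{x:\sigma_x\le t}\phi_x(t-\sigma_x).
\end{equation}
A \emph{weight} is a characteristic $\psi$ that is not a.s.\ identically 0.
Given a weight, define
\begin{equation}\label{Tn}
\tau(n):=\inf\{t:Z_t^\psi\ge n\},\qquad T_n:=\cT_{\tau(n)}.
\end{equation}

Our standing assumptions are those of \cite{Janson}:
\begin{enumerate}
\renewcommand{\labelenumi}{(A\arabic{enumi})}
\item $\mu\{0\}=0$.
\item No lattice $h\mathbb Z$, $h>0$, carries all the mass of $\mu$.
\item $N\ge1$ a.s., and $\E N>1$.
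\item $\hmu(\alpha)=1$ for some real $\alpha$, the Malthusian parameter.
\item $\hmu(\theta)<\infty$ for some $\theta<\alpha$.
\end{enumerate}
By (A3), $\alpha>0$ and $Z_t\to\infty$ a.s. Since $\theta$ may be increased, we
can fix $\theta$ and $\gamma$ such that
\begin{equation}\label{const}
\alpha/2<\theta<\gamma<\alpha.
\end{equation}
Then $1<\hmu(\gamma)<\infty$ and $r:=\hmu(2\theta)<1$. The birth times in
generation $n$ have as intensity the convolution power $\mu^{*n}$, so
\begin{equation}\label{gen}
\E\#\{x:|x|=n,\ \sigma_x\le t\}=\mu^{*n}[0,t]\le e^{2\theta t}r^n .
\end{equation}
In particular, a.s.\ $Z_t<\infty$ for all $t$.

We pool the reproduction of everybody born by time $t$ into the measure
\begin{equation}
B_t:=\sum_{x:\sigma_x\le t}\Xi_x .
\end{equation}
Thus $B_t(A)$ counts the children that these individuals have at ages in $A$,
whether before or after time $t$.

\begin{lemma}\label{LB}
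Almost surely,
\begin{equation}\label{B1}
B_t(A)/Z_t\to\mu(A)\qquad\text{as }t\to\infty
\end{equation}
for every interval $A=(a,b]$ with rational endpoints, and
\begin{equation}\label{B2}
B_t[0,s]\le Ce^{\theta s}Z_t,\qquad s\ge0,\ t\in\mathbb R.
\end{equation}
\end{lemma}

\begin{proof}
Let $x_1$ be the root, and let $x_{k+1}$ be the earliest born among the
children of $x_1,\dots,x_k$ that are not yet listed, with ties broken by a
fixed enumeration of the labels. This lists the individuals in order of birth,
so $B_t=\sum_{k\le Z_t}\Xi_{x_k}$. For distinct labels $y_1,\dots,y_{k+1}$, the
event $\{x_1=y_1,\dots,x_{k+1}=y_{k+1}\}$ is determined by
$\Xi_{y_1},\dots,\Xi_{y_k}$, and $\Xi_{y_{k+1}}$ is independent of these.
Hence $\Xi_{x_1},\Xi_{x_2},\dots$ are i.i.d.\ copies of $\Xi$.

The strong law for the variables $\Xi_{x_k}(A)$ gives \eqref{B1}. The strong
law for the variables $\int e^{-\theta s}\Xi_{x_k}(\ddx s)$, which have finite
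mean by (A5), gives $\int e^{-\theta s}B_t(\ddx s)\le CZ_t$ for all $t$, and
thus \eqref{B2}.
\end{proof}

\subsection{Independence numbers}\label{SSind}

Working from the leaves of a finite rooted tree towards the root, call a node
\emph{essential} if it has no essential child. The next fact is well known;
cf.\ \cite[Section 2.2]{Janson}.

\begin{lemma}\label{Less}
A finite rooted tree $T$ has exactly $I(T)$ essential nodes.
\end{lemma}

\begin{proof}
The essential nodes form an independent set. Join each inessential node to one
of its essential children. These edges are disjoint, and an independent set
misses an endpoint of each. Hence it misses at least as many nodes as there are
inessential ones.
\end{proof}

\subsection{A convolution equation}\label{SSconv}

The following lemma is an easy case of a theorem of Lau and Rao \cite{LR},
which is a half-line version of the Choquet--Deny theorem \cite{CD}. The second
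paragraph of the proof is a known argument for bounded solutions; cf.\
\cite{SZ,Raugi}.

\begin{lemma}\label{LCD}
Let $F:[0,\infty)\to[0,\infty)$ be continuous and decreasing, with
$F(u)\le Ce^{-\gamma u}$ and
\begin{equation}\label{conv}
F(u)=\int F(u+s)\,\mu(\ddx s),\qquad u\ge0.
\end{equation}
Then $F(u)=F(0)e^{-\alpha u}$.
\end{lemma}

\begin{proof}
Let $G(u):=e^{\alpha u}F(u)$, and let $X,X_1,X_2,\dots$ be i.i.d.\ with
distribution $e^{-\alpha s}\mu(\ddx s)$. Then \eqref{conv} says that
$G(u)=\E G(u+X)$. Integrating, we obtain $\int_0^uG=\E\int_X^{u+X}G$, and hence
\begin{equation}
\E\int_u^{u+X}G=\E\int_0^XG\le C\E e^{(\alpha-\gamma)X}=C\hmu(\gamma)<\infty .
\end{equation}
Since $F$ is decreasing, the left-hand side is at least
$e^{-\alpha}G(u+1)\E\min(X,1)$. Thus $G$ is bounded.

Fix $u\ge0$. Then $M_n:=G(u+X_1+\dots+X_n)$ is a bounded martingale. Its
increments are orthogonal, so $\sum_n\E(M_n-M_{n-1})^2<\infty$. Moreover,
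$\E(M_n-M_{n-1}\mid X_n)=G(u+X_n)-G(u)$, so by Jensen's inequality
\begin{equation}
\E\bigl(G(u+X)-G(u)\bigr)^2\le\E(M_n-M_{n-1})^2\to0 .
\end{equation}
By continuity, $G(u+a)=G(u)$ for all $u\ge0$ and all $a$ in the support of
$\mu$. Extend $G$ periodically to $\mathbb R$, using one such $a>0$. The
periods of the extension form a closed subgroup of $\mathbb R$ that contains
the support of $\mu$. By (A2) this subgroup is $\mathbb R$, so $G$ is constant.
\end{proof}

\section{Main result}\label{Smain}

\begin{theorem}[Janson \cite{Janson}]\label{T1}
Assume \textup{(A1)--(A5)}, let $\psi$ be any weight, and define $T_n$ by
\eqref{Tn}. The equation
\begin{equation}\label{peq}
p(t)=\E\prod_{i:\xi_i\le t}\bigl(1-p(t-\xi_i)\bigr),\qquad t\ge0,
\end{equation}
has exactly one measurable solution $p:[0,\infty)\to[0,1]$, and, as
$n\to\infty$,
\begin{equation}\label{t1}
\frac{I(T_n)}{|T_n|}\asto\nu:=\alpha\int_0^\infty e^{-\alpha t}p(t)\dd t .
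\end{equation}
\end{theorem}

The right-hand side of \eqref{peq} can also be written as the Laplace
functional $\E\exp\int_{[0,t]}\log(1-p(t-s))\,\Xi(\ddx s)$. For the range of
$p$, see Remark~\ref{Rzero}.

We begin with the ages. Note that $Z_{t-s}/Z_t$ is the proportion of the
population at time $t$ that has age at least $s$.

\begin{lemma}\label{Lage}
Almost surely,
\begin{equation}\label{growth}
Z_{t-s}/Z_t\le Ce^{-\gamma s},\qquad s,t\ge0,
\end{equation}
and, for every $s\ge0$,
\begin{equation}\label{age}
Z_{t-s}/Z_t\to e^{-\alpha s}\qquad\text{as }t\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Fix a realization for which $Z_t$ is finite and tends to infinity, all children
are born at positive ages, and \eqref{B1}--\eqref{B2} hold. The rest of the
argument is deterministic.

For rational $h\in(0,1]$, let $A_j:=((j-1)h,jh]$, $j\ge1$. Consider a child
born when its parent has age in $A_j$. For the child to be born by time $t$, it
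is sufficient that the parent is born by $t-jh$, and necessary that the parent
is born by $t-(j-1)h$. Everybody except the root is such a child for exactly
one $j$, so
\begin{equation}\label{key}
\sum_{j\ge1}B_{t-jh}(A_j)\le Z_t-1\le\sum_{j\ge1}B_{t-(j-1)h}(A_j),
\qquad t\ge0 .
\end{equation}
Both claims will follow from this inequality.

\smallskip
\emph{Proof of \eqref{growth}.}
We have $\sum_je^{-\gamma jh}\mu(A_j)\ge e^{-\gamma h}\hmu(\gamma)$ and
$\hmu(\gamma)>1$. We may thus choose $h$ and $J$ such that
$\sum_{j\le J}e^{-\gamma jh}\mu(A_j)>1$. Let $V_t:=e^{-\gamma t}Z_t$. By
\eqref{key} and \eqref{B1}, there is $L\ge Jh$ such that
\begin{equation}\label{min}
V_t\ge\sum_{j=1}^Je^{-\gamma jh}\,\frac{B_{t-jh}(A_j)}{Z_{t-jh}}\,V_{t-jh}
\ge\min_{1\le j\le J}V_{t-jh},\qquad t\ge L .
\end{equation}
Let $0\le u\le t$. By \eqref{min} we can move backwards from $t$, in steps of
length between $h$ and $Jh$ and without increasing $V$, until we are at a point
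$v\in[u,u+L]$. Since $Z$ is increasing, $V_t\ge V_v\ge e^{-\gamma L}V_u$. With
$u=t-s$, this is \eqref{growth} for $s\le t$. The case $s>t$ is trivial.

\smallskip
\emph{Proof of \eqref{age}.}
The functions $s\mapsto Z_{t-s}/Z_t$ on $[0,\infty)$ are decreasing, with
values in $[0,1]$. By Helly's theorem, every sequence of times tending to
infinity has a subsequence along which they converge at every point. Let $f$ be
such a limit; it suffices to show that $f(s)=e^{-\alpha s}$. We know that $f$
is decreasing, $f(0)=1$ and $f(s)\le Ce^{-\gamma s}$.

Let $u\ge0$ and let $h\in(0,1]$ be any rational. Apply \eqref{key} at time
$t-u$ and divide by $Z_t$. By \eqref{B2} and \eqref{growth}, the $j$th term in
each sum is then at most $Ce^{-(\gamma-\theta)jh}$, uniformly in $t$. Letting
$t\to\infty$ along the subsequence, we obtain from \eqref{B1} and dominated
convergence
\begin{equation}\label{keyf}
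\sum_{j\ge1}\mu(A_j)f(u+jh)\le f(u)\le\sum_{j\ge1}\mu(A_j)f(u+(j-1)h).
\end{equation}
By integration, the same inequalities hold for $F(u):=\int_u^\infty f(s)\dd s$.
This function is continuous and at most $Ce^{-\gamma u}$, and
$\hmu(\gamma)<\infty$. Hence, as $h\to0$, both sums for $F$ tend to
$\int F(u+s)\,\mu(\ddx s)$ by dominated convergence. Thus $F$ satisfies
\eqref{conv}, and Lemma~\ref{LCD} gives $F(u)=F(0)e^{-\alpha u}$.

Since $f$ is monotone, it follows that $f(u)=ce^{-\alpha u}$ for all $u>0$,
with a constant $c\le1$. Finally, the upper bound in \eqref{keyf} at $u=0$
yields
\begin{equation}
1\le\mu(A_1)+c\sum_{j\ge2}\mu(A_j)e^{-\alpha(j-1)h}\le\mu(0,h]+ce^{\alpha h}.
\end{equation}
Letting $h\to0$, we find $c=1$.
\end{proof}

We next count with a bounded characteristic. It will be enough to do so at the
times $t_k:=\sqrt k$.

\begin{lemma}\label{Lchar}
Let $\phi$ be a characteristic with values in $[0,1]$, and let
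$m(s):=\E\phi(s)$. Then, as $k\to\infty$,
\begin{equation}\label{char}
\frac{Z^\phi_{t_k}}{Z_{t_k}}\asto\alpha\int_0^\infty e^{-\alpha s}m(s)\dd s .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{age}, the empirical distribution of the ages at time $t$ a.s.\
converges weakly to the exponential distribution with rate $\alpha$. By bounded
convergence, $m$ is right-continuous with left limits, and so has at most
countably many discontinuities. Since $m$ is also bounded, $Z_t^m/Z_t$
converges a.s.\ to the right-hand side of \eqref{char}.

Split the difference $Z_t^\phi-Z_t^m$ according to generation, as
$\sum_{n\ge0}D_{n,t}$ with
\begin{equation}
D_{n,t}:=\sum_{|x|=n,\ \sigma_x\le t}
\bigl(\phi_x(t-\sigma_x)-m(t-\sigma_x)\bigr).
\end{equation}
Condition on the lives in the generations before $n$. This fixes the birth
times in generation $n$, while the $\phi_x$ with $|x|=n$ remain independent
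copies of $\phi$. The terms of $D_{n,t}$ are then independent, centred and
bounded by 1. Thus $\E D_{n,t}^2\le e^{2\theta t}r^n$ by \eqref{gen}, and
\begin{equation}
\E\bigl|Z_t^\phi-Z_t^m\bigr|\le\sum_{n\ge0}e^{\theta t}r^{n/2}
=\frac{e^{\theta t}}{1-\sqrt r}.
\end{equation}
Since $\theta<\gamma$, the series
$\sum_ke^{-\gamma t_k}|Z_{t_k}^\phi-Z_{t_k}^m|$ has finite mean, so its terms
tend to 0 a.s. Taking $s=t$ in \eqref{growth} gives $1/Z_t\le Ce^{-\gamma t}$.
Hence $(Z_{t_k}^\phi-Z_{t_k}^m)/Z_{t_k}\to0$ a.s., and \eqref{char} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\phi(t)$ be the indicator that the root of $\cT_t$ is essential, and let
$p(t):=\E\phi(t)$. Given the birth times $\xi_i$ of the children of the root,
those with $\xi_i\le t$ are essential in $\cT_t$ independently, with
probabilities $p(t-\xi_i)$. This gives \eqref{peq}. If $q$ is another solution
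and $\Delta:=|p-q|$, then the inequality
$|\prod a_i-\prod b_i|\le\sum|a_i-b_i|$ for $a_i,b_i\in[0,1]$ yields
$\Delta(t)\le\int_{[0,t]}\Delta(t-s)\,\mu(\ddx s)$. By iteration and
\eqref{gen}, $\Delta(t)\le\mu^{*n}[0,t]\to0$, so $q=p$.

The function $\phi$ is a right-continuous step function, and thus a
characteristic. By Lemma~\ref{Less}, $I(\cT_t)=Z_t^\phi$, so Lemma~\ref{Lchar}
gives $I(\cT_{t_k})/Z_{t_k}\to\nu$ a.s. An independent set stays independent
when the tree grows, and therefore
\begin{equation}
\frac{I(\cT_{t_k})}{Z_{t_{k+1}}}\le\frac{I(\cT_t)}{Z_t}
\le\frac{I(\cT_{t_{k+1}})}{Z_{t_k}},\qquad t_k\le t\le t_{k+1}.
\end{equation}
Since $t_{k+1}-t_k\to0$, \eqref{age} implies $Z_{t_k}/Z_{t_{k+1}}\to1$ a.s.
Consequently,
\begin{equation}\label{cont}
I(\cT_t)/|\cT_t|\asto\nu\qquad\text{as }t\to\infty .
\end{equation}

It remains to check that we may take $t=\tau(n)$. Apply Lemma~\ref{Lchar} to
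$\min(\psi,1)$. The limit is positive, because $\psi$ is right-continuous and
not a.s.\ identically 0. Hence a.s.\ $Z^\psi_{t_k}\to\infty$, and every
$\tau(n)$ is finite. On a bounded time interval, $Z_t^\psi$ is a.s.\ a finite
sum of bounded functions, so $\tau(n)\to\infty$ a.s. Now \eqref{t1} follows
from \eqref{cont}.
\end{proof}

\begin{remark}\label{Rzero}
In \cite[Theorem 3.1]{Janson} the range of $p$ is written as $(0,1]$, while the
uniqueness proof there works with $[0,1]$. The value 0 has to be allowed. For
example, let each individual have only a pair of twins, at an age that is
uniform on $(1,2)$. Then (A1)--(A5) hold, and \eqref{peq} forces $p=1$ on
$[0,1]$ and hence $p(2)=0$.
\end{remark}

\begin{remark}\label{Rall}
The monotonicity of $I(\cT_t)$ is only a convenience. For any $\phi$ as in
Lemma~\ref{Lchar}, consider the characteristic
$\phi_\varepsilon(s):=\sup_{0\le u\le\varepsilon}|\phi(s+u)-\phi(s)|$. If
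$t_k\le t\le t_{k+1}\le t_k+\varepsilon$, then
\begin{equation}
\bigl|Z_t^\phi-Z_{t_k}^\phi\bigr|
\le Z_{t_{k+1}}-Z_{t_k}+Z_{t_k}^{\phi_\varepsilon}.
\end{equation}
Apply Lemma~\ref{Lchar} to $\phi_\varepsilon$, and note that
$\phi_\varepsilon\to0$ pointwise as $\varepsilon\to0$. It follows that
\eqref{char} holds as $t\to\infty$ through all real values. Under (A1)--(A5)
we thus recover the case of bounded characteristics in Nerman's ratio theorem.
In particular, this gives the strong law for the proportion of nodes whose
fringe subtree has any given property. Nerman's theorem also allows unbounded
characteristics and extinction, which we have not treated.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Aldous}
D. Aldous,
Asymptotic fringe distributions for general families of random trees.
\emph{Ann. Appl. Probab.} \textbf{1} (1991), 228--266.

\bibitem{AK}
K. B. Athreya and N. Kaplan,
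Convergence of the age distribution in the one-dimensional supercritical
age-dependent branching process.
\emph{Ann. Probab.} \textbf{4} (1976), 38--50.

\bibitem{CD}
G. Choquet and J. Deny,
Sur l'\'equation de convolution $\mu=\mu*\sigma$.
\emph{C. R. Acad. Sci. Paris} \textbf{250} (1960), 799--801.

\bibitem{Dadedzi}
K. Dadedzi,
\emph{Analysis of Tree Spectra}.
Ph.D. thesis, Stellenbosch University, 2018.

\bibitem{Feller}
W. Feller,
\emph{An Introduction to Probability Theory and Its Applications}, Vol.~II,
2nd ed., Wiley, New York, 1971.

\bibitem{FHMN}
M. Fuchs, C. Holmgren, D. Mitsche and R. Neininger,
A note on the independence number, domination number and related parameters of
random binary search trees and random recursive trees.
\emph{Discrete Appl. Math.} \textbf{292} (2021), 64--71.

\bibitem{HJ}
C. Holmgren and S. Janson,
Fringe trees, Crump--Mode--Jagers branching processes and $m$-ary search trees.
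\emph{Probab. Surv.} \textbf{14} (2017), 53--154.

\bibitem{IM}
A. Iksanov and M. Meiners,
Rate of convergence in the law of large numbers for supercritical general
multi-type branching processes.
\emph{Stochastic Process. Appl.} \textbf{125} (2015), 708--738.

\bibitem{JN}
P. Jagers and O. Nerman,
The growth and composition of branching populations.
\emph{Adv. Appl. Probab.} \textbf{16} (1984), 221--259.

\bibitem{Janson}
S. Janson,
On the independence number of some random trees.
\texttt{arXiv:2003.08712} (2020).

\bibitem{Kuczek}
T. Kuczek,
On the convergence of the empiric age distribution for one dimensional
supercritical age dependent branching processes.
\emph{Ann. Probab.} \textbf{10} (1982), 252--258.

\bibitem{LR}
K.-S. Lau and C. R. Rao,
Integrated Cauchy functional equation and characterizations of the exponential
law.
\emph{Sankhy\=a Ser. A} \textbf{44} (1982), 72--90.

\bibitem{MM}
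A. Meir and J. W. Moon,
The expected node-independence number of various types of trees.
\emph{Recent Advances in Graph Theory (Prague, 1974)}, 351--363,
Academia, Prague, 1975.

\bibitem{Nerman}
O. Nerman,
On the convergence of supercritical general (C-M-J) branching processes.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{57} (1981), 365--395.

\bibitem{NJ}
O. Nerman and P. Jagers,
The stable doubly infinite pedigree process of supercritical branching
populations.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{65} (1984), 445--460.

\bibitem{Raugi}
A. Raugi,
A general Choquet--Deny theorem for nilpotent groups.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{40} (2004), 677--683.

\bibitem{SZ}
G. J. Sz\'ekely and W.-B. Zeng,
The Choquet--Deny convolution equation $\mu=\mu*\sigma$ for probability
measures on Abelian semigroups.
\emph{J. Theoret. Probab.} \textbf{3} (1990), 361--365.

\end{thebibliography}

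\end{document}
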